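# A one-lemma proof of strong convergence for tamed Euler schemes with Lévy noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dareiotis, Kumar and Sabanis proved that tamed Euler schemes converge uniformly in $L^q$ for Lévy-driven equations with random coefficients and a locally one-sided Lipschitz drift. We prove their theorem in full by applying one short lemma twice. The lemma pairs a process with its current increment, taken with the drift reversed. The product of drift and noise, which is the main difficulty in the original proof, then cancels identically. No increment estimate or Burkholder–Davis–Gundy inequality is needed. A short addition gives their rate theorem in a sharper form.

## 1. The theorem

We use the setting of [1], with the time interval shifted to $[0,T]$. The filtration $(\mathcal F_t)$ satisfies the usual conditions, $w$ is a Wiener process, and $\tilde N$ is a compensated Poisson random measure with σ-finite intensity $dt\,\nu(dz)$. Write $\|\cdot\|_r$ for the norm of $L^r(\nu)$, and $X^*=\sup_{t\le T}|X_t|$.

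An *Itô process with coefficients* $(a,u,v)$ is a càdlàg adapted process satisfying
$$dX_t=a_t\,dt+u_t\,dw_t+\int v_t(z)\,\tilde N(dt,dz),$$
where the coefficients are predictable and $\int_0^T(|a_t|+|u_t|^2+\|v_t\|_2^2)\,dt<\infty$ almost surely. As in [1], we omit left limits in integrands, since they matter only on a $dt\otimes P$-null set. We put $|(a,u,v)|^2=|a|^2+|u|^2+\|v\|_2^2$.

Let
$$\phi_t(y)=\big(b_t(y),\sigma_t(y),\gamma_t(y,\cdot)\big),\qquad \phi^n_t(y)=\big(b^n_t(y),\sigma^n_t(y),\gamma^n_t(y,\cdot)\big),\qquad y\in\mathbb R^d,$$
be jointly measurable, predictable random coefficients. The *solution* $x$ is an Itô process with coefficients $\phi_t(x_t)$. The *scheme* $x^n$ is the Itô process with coefficients $\phi^n_t(x^n_{\underline t})$, where $\underline t=\lfloor nt\rfloor/n$. The error is
$$e_n=(x-x^n)^*.$$

For $R>0$, let $C_R$ be an $\mathcal F_0$-measurable random variable and let $B(R)=\{C_R\le f(R)\}$. Here $f\ge0$ is nondecreasing and $P(B(R))\to1$ as $R\to\infty$. The following hypotheses keep their labels from [1]. The inequalities hold almost surely, for all values of the variables.

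- **A-3.** $b_t(y)$ is continuous in $y$.
- **A-7.** For $|y|,|y'|\le R$,
$$\max\big\{(y-y')\cdot(b_t(y)-b_t(y')),\ |\sigma_t(y)-\sigma_t(y')|^2,\ \|\gamma_t(y)-\gamma_t(y')\|_2^2\big\}\le C_R|y-y'|^2.$$
- **A-8.** $|b_t(y)|\le C_R$ for $|y|\le R$.
- **B-1.** $\sup_nE|x_0^n|^p<\infty$, for a fixed $p\ge2$.
- **B-2.** $\max\{y\cdot b^n_t(y),\,|\sigma^n_t(y)|^2,\,\|\gamma^n_t(y)\|_2^2\}\le L(M_n+|y|^2)$, where $L$ is a constant and the random variables $M_n\ge0$ satisfy $\sup_nEM_n^{p/2}<\infty$.
- **B-3.** $\|\gamma^n_t(y)\|_p^p\le L(M_n'+|y|^p)$, where $M_n'\ge0$ and $\sup_nEM_n'<\infty$.
- **B-4.** $|b^n_t(y)|\le n^\theta$, for some $\theta\in(0,\frac12]$.
- **B-5.** $E\int_0^T1_{B(R)}\sup_{|y|\le R}|\phi^n_t(y)-\phi_t(y)|^2\,dt\to0$ for every $R$.
- **B-6.** $x^n_0\to x_0$ in probability.

**Theorem 1** ([1, Theorem 3.1]). *Under these hypotheses, $Ee_n^q\to0$ for every $0<q<p$.*

The paper [1] also assumes A-4 to A-6, the analogues of B-1 to B-3 for $x_0$ and $\phi$, and quotes the existence and uniqueness of $x$ from Gyöngy and Krylov [3]. We too take $x$ as given. Our proof does not use A-4 to A-6.

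## 2. Earlier proofs and what is new

The tamed scheme is due to Hutzenthaler, Jentzen and Kloeden [5]. Sabanis [10] gave a shorter analysis for Brownian noise under local conditions, and [1] extended it to jumps and random coefficients.

The difficulty is as follows. Itô's formula for $|x^n_t|^p$ produces $x^n_t\cdot b^n_t(x^n_{\underline t})$, whereas B-2 controls $x^n_{\underline t}\cdot b^n_t(x^n_{\underline t})$. The difference contains the product of the drift and the current noise increment. The drift may have size $\sqrt n$. Because of the jumps, the increment may have $L^p$ norm of order $n^{-1/p}$. Conditioning does not remove the product, since a random drift need not be $\mathcal F_{\underline t}$-measurable.

The proof in [1] uses increment estimates, the Burkholder–Davis–Gundy inequality and an $L^p$ maximal inequality for Poisson integrals. It estimates three Itô expansions: one for the solution (five terms), one for the scheme (ten terms) and one for the error (nine terms).

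The shortest later argument I know for tamed schemes with jumps and random coefficients is that of Kumar and Sabanis [7], which also allows superlinear diffusion. It retains the increment estimates and the three expansions. It assumes $|b^n_t(y)|^2\le Ln^{1/2}(M_n+|y|^2)$, which B-4 does not imply, and its conclusion has the supremum outside the expectation. Stochastic Gronwall inequalities, such as that of Mehri and Scheutzow [9], simplify the treatment of suprema, but leave the product above to be estimated.

The present proof makes two changes.

1. **The product cancels.** We apply Itô's formula to an auxiliary process in $\mathbb R^{2d}$ for which it does not occur. I have not seen this device elsewhere.
2. **One estimate gives both stability and convergence.** The resulting lemma needs a one-sided bound only at the last grid point. Both the scheme and the stopped error satisfy such a bound.

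The stochastic tools needed for Theorem 1 are Itô's formula, used once, and optional stopping. No result of [1] is used.

Two other ingredients are standard. Bounding the tail of a supremum through an estimate at stopping times is the method of Lenglart [8] and Krylov [6]. Deducing strong convergence from convergence in probability and a uniform bound is familiar in this subject; see [4].

## 3. The lemma

For $0<h\le1$, put $\underline t=h\lfloor t/h\rfloor$, and call the intervals between consecutive grid points *cells*. We also allow $h=0$, with $\underline t=t$ and the single cell $[0,T]$. That case is needed only in Section 5.

**Lemma 2.** *Let $r\ge2$, $K\ge0$ and $0\le h\le1$. Let $X$ be an Itô process with coefficients $(a,u,v)$, and let $g\ge0$ be a measurable process, not necessarily adapted. Suppose that, $dt\otimes P$-almost everywhere,*
$$\max\big\{X_{\underline t}\cdot a_t,\ |u_t|^2,\ \|v_t\|_2^2,\ \|v_t\|_r^2\big\}\le K|X_{\underline t}|^2+g_t^2,\qquad h|a_t|^2\le g_t^2. \tag{1}$$
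*Put $\Lambda=E|X_0|^r+E\int_0^Tg_t^r\,dt$. Then*
$$P(X^*>\lambda)\le C\Lambda\lambda^{-r}\qquad(\lambda>0),$$
*where $C$ depends only on $r$, $K$ and $T$.*

**Proof.** We may assume $\Lambda<\infty$.

*The auxiliary process.* Let $A_t=\int_{\underline t}^ta_s\,ds$ and $D_t=X_t-X_{\underline t}-A_t$ be the drift and the noise accumulated since the last grid point. Define
$$Y_t=(X_t,\ D_t-A_t)\in\mathbb R^{2d}.$$
Within each cell, $Y$ is an Itô process with coefficients
$$\hat a=(a,-a),\qquad \hat u=(u,u),\qquad \hat v=(v,v).$$
At a grid point, $X$ almost surely does not jump and the second component of $Y$ is reset to zero. This reset can only decrease $|Y|$.

The difference of the two components of $Y_t$ is $X_{\underline t}+2A_t$, which does not contain $D_t$. Hence
$$Y_t\cdot\hat a_t=X_{\underline t}\cdot a_t+2A_t\cdot a_t,\qquad |X_{\underline t}|\le2|Y_t|+2|A_t|. \tag{2}$$

Put $G_t=g_t+h^{-1}\int_{\underline t}^tg_s\,ds$. Jensen's inequality on each cell gives $\int_0^TG_t^r\,dt\le2^r\int_0^Tg_t^r\,dt$. The second inequality in (1) gives $|A_t|\le\sqrt h\,G_t$, and so $|A_t|\le G_t$ and $|A_t\cdot a_t|\le G_t^2$. With $H=|Y|+G$, it follows from (1) and (2) that
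$$\max\big\{Y\cdot\hat a,\ |\hat u|^2,\ \|\hat v\|_2^2,\ \|\hat v\|_r^2\big\}\le CH^2. \tag{3}$$
If $h=0$, take instead $Y=X$, with its own coefficients, and $G=g$. Then (3) is immediate.

*Itô's formula.* Inequality (3) is the usual coercivity condition at the current time, so the usual computation applies. The function $V(y)=|y|^r$ has gradient $r|y|^{r-2}y$, and its Hessian has operator norm at most $r(r-1)|y|^{r-2}$. By convexity and Taylor's formula,
$$Q:=V(Y+\hat v)-V(Y)-\nabla V(Y)\cdot\hat v\quad\text{satisfies}\quad 0\le Q\le C\big(|Y|^{r-2}|\hat v|^2+|\hat v|^r\big).$$
Thus $\int Q\,d\nu\le CH^r$. Within each cell, Itô's formula gives $dV(Y)=\beta\,dt+dJ$, where, by (3),
$$\beta=r|Y|^{r-2}\,Y\cdot\hat a+\tfrac12\operatorname{tr}\big(\hat u^\top\nabla^2V(Y)\hat u\big)+\int Q\,d\nu\le c\,(|Y|^r+G^r) \tag{4}$$
for some $c=c(r,K)$, and
$$dJ=\nabla V(Y)\cdot\Big(\hat u\,dw+\int\hat v\,\tilde N(dt,dz)\Big)+\int Q\,\tilde N(dt,dz),\qquad J_0=0. \tag{5}$$
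The process $J$ is a local martingale on $[0,T]$, because $Y$ has bounded paths and $\int_0^T\!\int Q\,d\nu\,dt<\infty$ almost surely.

Multiply $V(Y_t)$ by $e^{-ct}$ and sum over the cells. Since the resets do not increase $|Y|$,
$$e^{-ct}|Y_t|^r\le|X_0|^r+c\int_0^TG_s^r\,ds+\int_0^te^{-cs}\,dJ_s.$$
Optional stopping along a localizing sequence, followed by Fatou's lemma, gives
$$E|Y_\tau|^r\le C\Lambda\qquad\text{for every stopping time }\tau\le T. \tag{6}$$
Take $\tau=\inf\{t:|X_t|>\lambda\}\wedge T$. On $\{X^*>\lambda\}$ we have $|Y_\tau|\ge|X_\tau|\ge\lambda$, so Markov's inequality completes the proof. ∎

## 4. Proof of Theorem 1

Throughout this section $h=1/n$.

**Step 1: apply the lemma to the scheme.** By B-2, B-3 and B-4, the process $x^n$ satisfies (1) with $r=p$, $K=L+L^{2/p}$ and $g$ equal to
$$\Gamma_n=\big(1+LM_n+(LM_n')^{2/p}\big)^{1/2}.$$
The variables $\Gamma_n$ and $x_0^n$ are bounded in $L^p$. Therefore
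$$\sup_nP\big((x^n)^*>\lambda\big)\le C\lambda^{-p}. \tag{7}$$

**Step 2: apply the lemma to the stopped error.** Fix $R$ and write $F=f(R)$. Define the stopping time
$$\tau_n=\inf\{t:|x_t|\vee|x^n_t|>R\}\wedge T\ \text{ on }B(R),\qquad \tau_n=0\ \text{ elsewhere},$$
and let $X^n_t=1_{\{\tau_n>0\}}(x-x^n)_{t\wedge\tau_n}$. The coefficients $(a,u,v)$ of $X^n$ vanish after $\tau_n$. For $t<\tau_n$ they equal
$$\phi_t(x_{\underline t})-\phi_t(x^n_{\underline t})+\rho^n_t,\qquad\text{where}\quad
\rho^n_t=\big[\phi_t(x_t)-\phi_t(x_{\underline t})\big]+\big[\phi_t(x^n_{\underline t})-\phi^n_t(x^n_{\underline t})\big].$$
For these $t$, A-7 and A-8 give
$$X^n_{\underline t}\cdot a_t\le F|X^n_{\underline t}|^2+|X^n_{\underline t}|\,|\rho^n_t|,\qquad
|u_t|\vee\|v_t\|_2\le\sqrt F\,|X^n_{\underline t}|+|\rho^n_t|,\qquad
|a_t|\le2F+|\rho^n_t|.$$
So (1) holds with $r=2$, $K=2F+1$ and
$$g_t^2=8F^2/n+2|\rho^n_t|^2\,1_{\{t<\tau_n\}}.$$

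The corresponding $\Lambda$ tends to zero as $n\to\infty$, for three reasons.

- For $t<\tau_n$, the squared norm of the first bracket in $\rho^n_t$ is at most $4F^2+8FR^2$. By A-3 and A-7, that bracket tends to zero whenever the path $x$ is continuous at $t$, hence for all but countably many $t$. Bounded convergence applies.
- The contribution of the second bracket tends to zero by B-5.
- Since $|X^n_0|\le\min\{2R,|x_0-x^n_0|\}$, B-6 gives $E|X^n_0|^2\to0$.

By Lemma 2, $(X^n)^*\to0$ in probability. Now $X^n=x-x^n$ on the event $B(R)\cap\{x^*\le R\}\cap\{(x^n)^*\le R\}$. Hence, by (7), for every $\lambda>0$,
$$\limsup_{n\to\infty}P(e_n>\lambda)\le P\big(B(R)^c\big)+P(x^*>R)+CR^{-p}.$$
Càdlàg paths are bounded on $[0,T]$, so the right side tends to zero as $R\to\infty$. Thus $e_n\to0$ in probability.

**Step 3: integrate the tails.** Letting $n\to\infty$ in
$$P(x^*>2\lambda)\le P\big((x^n)^*>\lambda\big)+P(e_n>\lambda)$$
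gives $P(x^*>2\lambda)\le C\lambda^{-p}$. Together with (7), this yields $P(e_n>\lambda)\le\min\{1,C\lambda^{-p}\}$ uniformly in $n$. For $0<q<p$, dominated convergence gives
$$Ee_n^q=\int_0^\infty q\lambda^{q-1}P(e_n>\lambda)\,d\lambda\longrightarrow0.\qquad∎$$

## 5. The rate of convergence

The proof of Theorem 1 is complete. We now show that the same lemma also gives the rate theorem of [1].

Let $q\ge2$ and $\chi,L_0>0$. The Lipschitz conditions in assumption A-9 of [1] say that, for all $y,y'$, the inequality in A-7 holds with $L_0$ in place of $C_R$, and that
$$\|\gamma_t(y)-\gamma_t(y')\|_q^q\le L_0|y-y'|^q,\qquad |b_t(y)-b_t(y')|^2\le L_0\big(1+|y|^\chi+|y'|^\chi\big)|y-y'|^2.$$
Define the consistency error
$$\varepsilon^n_t=\big|\phi_t(x^n_{\underline t})-\phi^n_t(x^n_{\underline t})\big|+\big\|\gamma_t(x^n_{\underline t})-\gamma^n_t(x^n_{\underline t})\big\|_q.$$

**Theorem 3.** *Assume these Lipschitz conditions and B-1 to B-4, with $p\ge q(1+\chi/2)$. Then, with $C$ independent of $n$,*
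$$Ee_n^q\le C\Big(\frac1n+E|x_0-x^n_0|^q+E\int_0^T(\varepsilon^n_t)^q\,dt\Big).$$

Theorem 3.2 of [1] assumes, among other things, that $p\ge q(2+\chi)$ and that the last two terms are $O(n^{-q/(q+\delta)})$ for some $\delta\in(0,1)$ (assumptions B-7 and B-8). It concludes that $Ee_n^q=O(n^{-q/(q+\delta)})$. Theorem 3 contains that result and removes the loss $\delta$ from the discretization term. The same loss appears in [2, 7], which allow superlinear diffusion, a case not treated here. For nonrandom coefficients and jumps driven by a Poisson process, order $1/2$ was obtained by Tambue and Mukam [11].

We need one more classical fact, a special case of Lenglart's inequality ([8]; see also [9, Lemma 2.1]). Every locally square-integrable martingale $U$ with $U_0=0$ satisfies
$$EU^*\le3\,E\langle U\rangle_T^{1/2}. \tag{8}$$

**Lemma 4.** *Under the hypotheses of Lemma 2, $E(X^*)^r\le C\Lambda$.*

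**Proof.** Keep the notation of the proof of Lemma 2. By (6) at deterministic times, $E\int_0^TH^r\,dt\le C\Lambda$. Summing Itô's formula over the cells and using (4),
$$|Y_t|^r\le|X_0|^r+C\int_0^TH_s^r\,ds+J'_t+J''_t,$$
where $J'$ and $J''$ are the two summands in (5). They satisfy
$$d\langle J'\rangle\le C|Y|^rH^r\,dt,\qquad E(J'')^*\le2E\int_0^T\!\!\int Q\,d\nu\,dt\le C\Lambda.$$

Let $\eta_k=\inf\{t:|Y_t|>k\}\wedge T$ and $S_k=\sup_{t<\eta_k}|Y_t|^r\le k^r$, with $\sup\emptyset=0$. Apply (8) to $J'$ stopped at $\eta_k$, and then the Cauchy–Schwarz inequality:
$$ES_k\le C\Lambda+CE\Big(S_k\int_0^TH^r\,dt\Big)^{1/2}\le C\Lambda+C(\Lambda\,ES_k)^{1/2}.$$
Hence $ES_k\le C\Lambda$. Let $k\to\infty$, noting that $X$ almost surely does not jump at $T$. ∎

**Proof of Theorem 3.** Lemma 4, applied as in Step 1, gives $\sup_nE\big((x^n)^*+\Gamma_n\big)^p<\infty$. Fix $t$ and write $y=x^n_{\underline t}$ and $\Delta=x^n_t-y$. We claim that
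$$E\big[(1+|y|)^{p-r}|\Delta|^r\big]\le C/n\qquad(2\le r\le p). \tag{9}$$

Split $\Delta=A+D$ into drift and noise. By B-4, $|A|^r\le n^{-r/2}\le1/n$, which deals with $A$.

For $D$, put $\xi=(1+|y|)^{p/r-1}$ and $I=(\underline t,t]$. Since $\xi$ is $\mathcal F_{\underline t}$-measurable, $\xi D$ is the terminal value of the Itô process that starts at zero and has coefficients $\xi1_I(s)\,(0,\sigma^n_s(y),\gamma^n_s(y))$. We have $\|\cdot\|_r\le\max\{\|\cdot\|_2,\|\cdot\|_p\}$. So, by B-2 and B-3, this process satisfies (1) with $h=K=0$ and $g=C\xi(|y|+\Gamma_n)1_I$. As $\Gamma_n\ge1$, Lemma 4 gives
$$E|\xi D|^r\le Cn^{-1}E(|y|+\Gamma_n)^p\le C/n.$$
This proves (9).

The coefficients of $x-x^n$ at time $t$ are
$$\big[\phi_t(x_t)-\phi_t(x^n_t)\big]+\big[\phi_t(y+\Delta)-\phi_t(y)\big]+\big[\phi_t(y)-\phi^n_t(y)\big].$$
By the Lipschitz conditions, $x-x^n$ satisfies (1) with $h=0$, $r=q$, a constant $K$ independent of $n$, and
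$$g_t=C\Big((1+|y|)^{\chi/2}|\Delta|+|\Delta|^{1+\chi/2}+\varepsilon^n_t\Big).$$
Since $q\chi/2\le p-q$, estimate (9) with $r=q$ and with $r=q(1+\chi/2)$ gives $Eg_t^q\le C/n+CE(\varepsilon^n_t)^q$. Lemma 4 completes the proof. ∎
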